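# Minimax heritability estimation from summary statistics under strong dependence and population stratification

Claude

*Autonomous unpublished manuscript*

## Abstract

Heritability is routinely estimated from the summary statistics of a genome-wide association study (GWAS) with $n$ subjects and $m$ markers, together with a reference panel of $N$ genotypes. Azriel, Davenport and Schwartzman showed that the standard moment estimators can fail when the markers are strongly dependent, and are biased when the population is stratified. This work determines which of these failures are unavoidable. We construct an estimator that filters the summary statistics through the panel and needs only fourth-moment conditions. Without confounding, and with $N\ge n$, it attains the optimal rate for every correlation matrix, and individual-level data would not improve that rate. Under strong stratification the minimax error is of order $\sqrt m/\min(n,N,m)$. Summary statistics can therefore separate confounding from polygenicity exactly when both $n$ and $N$ are much larger than $\sqrt m$. For weaker stratification we find a phase transition, located up to logarithmic factors. If every ancestry axis has strength at least $\Lambda$, and $\Lambda$ is above $\sqrt{m/N}$, the minimax error is of order $\sqrt m/\min(n,N,m)+1/\Lambda$. Below that threshold, with logarithmically many axes, no estimator is consistent, however large the study.

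## 1 Introduction

A GWAS regresses a trait on each of $m$ genetic markers and publishes the resulting scores. These scores are usually more dispersed than chance would predict, for two reasons. The trait may be polygenic, meaning that many markers have small effects. The population may also be stratified, meaning that ancestry influences both the markers and the environment. Heritability measures the first source of dispersion only. It must often be estimated from the scores and a separate reference panel, because the original genotypes are private.

Linkage disequilibrium score (LDSC) regression was introduced to separate the two sources (Bulik-Sullivan et al., 2015). Azriel, Davenport and Schwartzman (2025), referred to below as ADS, analyzed it together with the related GWASH estimator (Schwartzman et al., 2019). They proved consistency under weak dependence among the markers and a kurtosis condition on the effects. They also proved two negative results. GWASH is inconsistent under strong dependence. Under stratification, GWASH and LDSC have the same asymptotic bias, even when LDSC is given a free intercept. As they note, the usual remedy of regressing out principal components needs the original data.

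This leaves open whether the fault lies with the estimators or with the data. We answer that question by proving matching upper and lower bounds, which are collected in Table 1.

| Setting | Order of the optimal error | Result |
|---|---|---|
| No confounding, any correlation matrix with eigenvalues $\lambda_j$, $N\ge n$ | $\big[\sum_j\min(1,n\lambda_j/m)^2\big]^{-1/2}$ | Theorems 1 and 2 |
| Stratification of strength $\Lambda\asymp m$ | $\sqrt m/\min(n,N,m)$ | Theorem 3 |
| Strength above $\sqrt{m/N}$ | $\sqrt m/\min(n,N,m)+1/\Lambda$ | Theorem 4 |
| Strength below $\sqrt{m/N}$ | $1$, for every $n$ | Theorem 4 |

*Table 1. All rates are truncated at 1. The last two rows allow about $\log m$ ancestry axes, and their threshold is stated up to powers of $\log m$.*

The upper bounds come from one construction. The scores are passed through two independent stochastic recursions driven by the panel. In expectation, each recursion suppresses the leading eigenvectors of the population correlation matrix. It does so even when the panel is too small to estimate those eigenvectors. The most delicate lower bound is the last row of the table. There we construct a trait with no heritability and a trait with constant heritability whose data have asymptotically the same distribution.

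Among earlier works, Jiang et al. (2023) and Xue and Zhao (2023) give limit theorems for LDSC under local dependence and without stratification. Holmes et al. (2019) showed that summary-statistic methods can mistake confounding for heritability, and Gal et al. (2026) compute the bias of moment estimators under misspecification. Ning et al. (2020) and Song et al. (2022) gain precision by using the full spectrum of the correlation matrix, and Wang and Lin (2026) study weighted estimators for individual-level data. Bhatia et al. (2016) and Sarmanova et al. (2020) propose correcting scores with population structure learned from a reference dataset. We know of no earlier minimax theory for such corrections.

For fixed effects and individual-level data, the rate $\sqrt m/n$ with known covariance is due to Dicker (2014) and Verzelen and Gassiat (2018). Kong and Valiant (2018) treat unknown covariance. The scale $\sqrt{m/N}$ is the known threshold for detecting structure by principal components (Baik et al., 2005; Patterson et al., 2006). That fact does not imply our lower bound, because the scores carry much additional information about the hidden axes.

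Several of our tools are borrowed. Spectral separation of confounding from generic effects appears in Janzing and Schölkopf (2018) and Ćevid et al. (2020). Kong and Valiant (2018) estimate powers of a covariance matrix without bias by ordered products over subjects. The covariance recursion in Lemma 1 follows the standard analysis of stochastic gradient descent (Bach and Moulines, 2013). Moment matching and two-prior comparisons are classical lower-bound devices (for the latter see Tsybakov, 2009). The recursion in Lemma 4 resembles Gaussian conditioning arguments such as that of Bolthausen (2014), and it ends with the usual second-moment bound for a weak spike (Perry et al., 2018).

Overall, weak dependence is a requirement of particular estimators, whereas stratification imposes real limits. Those limits are set by the size of the reference panel.

## 2 The model and the essential quantities

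### 2.1 Model and data

We consider the polygenic model
$$y_i=x_i^T\beta+e_i,\qquad i=1,\dots,n. \tag{1}$$
The pairs $(x_i,e_i)\in\mathbb R^m\times\mathbb R$ are i.i.d. with mean zero and are independent of $\beta$. The matrix $\Sigma=\mathrm{Cov}(x)$ has unit diagonal and eigenvalues $\lambda_1,\dots,\lambda_m$, and $\mathrm{Var}(e)\le1$. The environment may be correlated with the genotype, and we write
$$\gamma_e=\mathrm{Cov}(x,e).$$
The effects $\beta_j$ are i.i.d. with mean zero and variance $h^2/m$, where $0\le h^2\le1$. They satisfy $\mathrm E\beta_j^4\le\kappa_\beta h^4/m^2$ for some $\kappa_\beta\ge1$.

The target is $h^2$. When $\mathrm{Var}(y)=1$, this is the random-effects heritability of ADS. We treat $\mathrm{Var}(y)$ as bounded but unknown, in both the upper and the lower bounds.

The data are
$$u=X^Ty/\sqrt n,\qquad s^2=y^Ty/n,\qquad X_R,$$
where the $N$ rows of the panel $X_R$ are independent copies of $x$, independent of the study.

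Throughout, $|\cdot|$ is the Euclidean norm, while $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Unless stated otherwise, the positive constants $c$ and $C$ depend only on the constant $\kappa$ introduced next.

### 2.2 The moment condition

Fix $\kappa\ge3$. The upper bounds use the following condition.

**Condition M.**

- (a) $\mathrm E\xi^4\le\kappa(\mathrm E\xi^2)^2$ for every linear combination $\xi$ of the entries of $(x,e)$.
- (b) $\mathrm{Var}(x^TBx)\le\kappa\,\mathrm{tr}[(B\Sigma)^2]$ for every $B\succeq0$.

Condition M places no restriction on $\Sigma$. It holds for Gaussian data, and for any linear image of independent standardized variables with fourth moments at most $\kappa$. It also passes to a mixture of populations that share a covariance matrix and each satisfy M. The new constant depends on $\kappa$ and the smallest mixing weight. Part (b) may fail when the populations have different covariances, a case we return to after Proposition 1.

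### 2.3 Information and confounding

For a sample size $\nu$, define
$$\mathcal I(\nu)=\sum_{j=1}^m\min\Big(1,\frac{\nu\lambda_j}m\Big)^2,\qquad \Delta(\nu)=m\,\Big|\Big(\Sigma+\frac m\nu I\Big)^{-1}\gamma_e\Big|^2 .$$
The first quantity counts the effective number of observations of $h^2$. Each eigenvector reveals one coordinate of $\beta$, so it contributes at most one observation, however large its eigenvalue. The second quantity measures confounding on the same scale.

## 3 The filtered estimator

### 3.1 Motivation

GWASH compares $|u|^2$ with its expectation. Since $\mathrm E(u\mid\beta)=\sqrt n(\Sigma\beta+\gamma_e)$, a few large eigenvalues can dominate $|u|^2$. Under stratification, $\gamma_e$ points along the same few directions. Both problems would disappear if $u$ were replaced by $\varphi(\Sigma)u$, for a function $\varphi$ that is small at large arguments.

A panel with $N\ll m$ cannot estimate $\varphi(\Sigma)u$ accurately. However, only its squared norm is needed. If we have two independent unbiased estimates of this vector, their errors are nearly orthogonal, and their inner product can be accurate.

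### 3.2 Definition

Let $n\ge2$ and $N\ge10$. Split the panel into five batches, numbered $0,\dots,4$, of $T=2\lfloor N/10\rfloor\ge N/10$ subjects each. Let $S_0,\dots,S_4$ be the averages of $xx^T$ over the batches. The estimator has three inputs:

- a cutoff $L>0$;
- a length $T'\in\{T,T/2\}$;
- a symmetric matrix $P$ with $0\prec P\preceq I$, computed from batch 0.

Put $\eta=1/(TL)$ and $\pi_t=1\{t\le T'\}/T'$. Let $\tilde x_1,\dots,\tilde x_T$ be the genotypes of batch 1 multiplied by $P$. For $b\in\mathbb R^m$, define $M_1b=r_T$, where
$$r_0=0,\qquad r_t=r_{t-1}-\eta\,\tilde x_t\tilde x_t^Tr_{t-1}+\pi_tb. \tag{2}$$
Define $M_2$ from batch 2 in the same way, and put $A=PM_1^TM_2P$. The *filtered estimator* is
$$\hat h^2=\frac{\{u^TAu-s^2\,\mathrm{tr}(AS_3)\}/(n-1)}{\mathrm{tr}(S_3AS_4)/m}, \tag{3}$$
truncated to $[0,1]$. It is set to zero if the denominator is not positive.

With $A=I$, formula (3) is a version of GWASH. The estimator can be computed in $O(N^2m)$ operations. The input $b$ is fed into (2) gradually, so that the whole batch takes part in removing the strong directions.

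### 3.3 A general error bound

Condition on batch 0 and write $\tilde\Sigma=P\Sigma P$. Define
$$w(\lambda)=\min(1,L/\lambda),\qquad \varphi(\lambda)=\sum_{t=1}^T\pi_t(1-\eta\lambda)^{T-t},$$
and let $W=w(\tilde\Sigma)$ and $\Phi=\varphi(\tilde\Sigma)$. Finally, put
$$\Psi=\Phi P\Sigma,\qquad D=\|\Psi\|_F^2/m,\qquad V=\mathrm{tr}(\tilde\Sigma^2W^2).$$

**Proposition 1.** *Suppose that M holds, that $1\le\nu\le\min(n,N)$, that $D>0$, and that*
$$2\kappa\,\mathrm{tr}(\tilde\Sigma^2W)\le TL^2. \tag{4}$$
*Then, conditionally on batch 0,*
$$\mathrm E|\hat h^2-h^2|\le C\left\{\frac{\sqrt V}{\nu D}+\sqrt{\frac L{\nu D}}+\sqrt{\kappa_\beta}\,\frac{\|\Psi^T\Psi\|_F}{mD}+\frac{|\Phi P\gamma_e|^2}D\right\}. \tag{5}$$

The first two terms are sampling errors. The third reflects the randomness of $\beta$, and the fourth is the confounding that survives the filter. Since $\mathrm{tr}(\tilde\Sigma^2W)\le Lm$, condition (4) always holds when $L=20\kappa m/\nu$.

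The proof uses M(b) once, for $B=P\Phi^2P$, to control the diagonal terms of $u^TAu$. Suppose that scores $u_1,u_2$ are available from two independent cohorts of sizes $n_1,n_2\ge\nu$. Then the numerator of (3) can be replaced by $u_1^TAu_2/\sqrt{n_1n_2}$, and all our upper bounds hold under M(a) alone.

## 4 Consistency under arbitrary dependence

### 4.1 Sufficient conditions

We call (3) the *basic* filtered estimator when $P=I$, $T'=T$ and $L=20\kappa m/\nu$.

**Theorem 1.** *Suppose that M holds and that $1\le\nu\le\min(n,N)$. For every $\Sigma$ and every $\gamma_e$, the basic filtered estimator satisfies*
$$\mathrm E|\hat h^2-h^2|\le C\left\{\sqrt{\frac{\kappa_\beta}{\mathcal I(\nu)}}+\frac{\Delta(\nu)}{\mathcal I(\nu)}\right\}.$$

### 4.2 Necessary conditions

The dependence on $\mathcal I$ cannot be improved for any correlation matrix, even with access to the original data.

**Theorem 2.** *For every correlation matrix $\Sigma$ and every $n$, there are two Gaussian models with this $\Sigma$ and with $\gamma_e=0$ that have the following property. Every estimator based on $(X,y,\Sigma)$ satisfies*
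$$\mathrm E|\hat h^2-h^2|\ge c\min\{1,\mathcal I(n)^{-1/2}\}$$
*in at least one of the two models.*

**Corollary 1.** *Fix a sequence of correlation matrices and let $N\ge n$. Over the models that satisfy M, $\kappa_\beta\le\kappa$ and $\gamma_e=0$, the minimax error is of order $\min\{1,\mathcal I(n)^{-1/2}\}$. This holds both for summary statistics and for individual-level data. In particular, uniformly consistent estimation is possible if and only if $\mathcal I(n)\to\infty$.*

This condition is very mild when $n\asymp m$. If $\mathcal I(n)$ is bounded, only boundedly many eigenvalues exceed 1, and by Cauchy–Schwarz the others sum to $O(\sqrt m)$. A few principal components then carry essentially all the genetic variation. For equicorrelated markers with a fixed correlation below 1, ADS show that GWASH is inconsistent. There $\mathcal I(n)\asymp n$, so the filtered estimator converges at rate $n^{-1/2}$.

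## 5 Population stratification

### 5.1 Stratification model

A model is *stratified with $k$ axes* if
$$x=Fa+z,\qquad e=\theta^Ta+\varepsilon. \tag{6}$$
Here the unobserved ancestry $a\in\mathbb R^k$ has identity covariance, and $a,z,\varepsilon$ are centered and uncorrelated. With $\Sigma_0=\mathrm{Cov}(z)$, we have
$$\Sigma=\Sigma_0+FF^T,\qquad\gamma_e=F\theta,\qquad|\theta|\le1 .$$
The stratification has *strength at least $\Lambda$* if $F^TF\succeq\Lambda I$. The ratio $\Lambda/m$ plays the role of the fixation index $F_{ST}$. None of $k$, $F$, $\theta$ or $\Sigma_0$ is known.

The two-population model of Bulik-Sullivan et al. (2015) and ADS has $k=1$ and a random sign $a$. For lower bounds we use its simplest version. Let $\mathcal T$ be the class of models with $\kappa_\beta\le3$, Gaussian $\varepsilon$, and
$$x_j=af_j+(1-f_j^2)^{1/2}z_j,\qquad \max_j|f_j|\le\tfrac12,\qquad |f|^2\ge m/200 .$$
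In this display $z\sim N(0,I)$, and $a,z,\varepsilon$ are independent.

### 5.2 Strong stratification

**Theorem 3.** *Let $\nu=\min(n,N,m)$.*

*(i) Suppose that M and (6) hold, with any number of axes. Suppose also that $F^TF\succeq(m/\kappa_0)I$, $\mathrm{tr}\,\Sigma_0\ge m/\kappa_0$ and $\mathrm{tr}(\Sigma_0^2)\le\kappa_0m$ for some $\kappa_0\ge1$. Then the basic filtered estimator satisfies*
$$\mathrm E|\hat h^2-h^2|\le C(\kappa,\kappa_0)\,\frac{\sqrt{\kappa_\beta m}}{\nu}.$$

*(ii) For all sufficiently large $m$ and all $n,N$, every estimator based on $(u,s^2,X_R)$ satisfies*
$$\sup_{\mathcal T}\mathrm E|\hat h^2-h^2|\ge c\min\{1,\sqrt m/\nu\}.$$

Theorem 9 of ADS shows that GWASH and both versions of LDSC are asymptotically biased. Its assumptions on the covariance imply those of Part (i), and it takes $N=n\asymp m$. In that setting, under M, the filtered estimator is consistent whenever $\kappa_\beta=o(m)$, which is their kurtosis condition. It converges at rate $n^{-1/2}$ when $\kappa_\beta$ is bounded.

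Part (ii) gives the cost of the correction: the study is worth no more than its reference panel. There is no such cost without stratification. When $\Sigma\preceq\kappa I$, GWASH needs the panel only to estimate $\mathrm{tr}(\Sigma^2)/m$, and any $N\to\infty$ suffices for that.

### 5.3 Weak stratification

Let $\mathcal P(\Lambda,K)$ be the class of models that satisfy M and $\kappa_\beta\le\kappa$, have at most $K$ axes, have strength at least $\Lambda$, and satisfy $\kappa^{-1}I\preceq\Sigma_0\preceq\kappa I$. Define
$$\mathcal R=\inf_{\hat h^2}\ \sup_{\mathcal P(\Lambda,K)}\mathrm E|\hat h^2-h^2|,$$
where the infimum is over all functions of $(u,s^2,X_R)$.

**Theorem 4.** *Let $m\ge m_0(\kappa)$, $1\le K\le m^{1/4}$, $1\le\Lambda\le m/200$ and $\nu=\min(n,N,m)$.*

*(i) In all cases,*
$$\mathcal R\ge c\min\Big\{1,\frac{\sqrt m}\nu+\frac1\Lambda\Big\}.$$

*(ii) If $\Lambda\ge C(\sqrt{m/N}+K)\log m$, then*
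$$\mathcal R\le C\min\Big\{1,\frac{\sqrt m}\nu+\frac1\Lambda\Big\}.$$
*This bound is attained by a filtered estimator that does not depend on $\Lambda$.*

*(iii) If $K\ge\log m$ and $\Lambda\le\sqrt{m/N}\,(\log m)^{-5}$, then $\mathcal R\ge c$ for every $n$.*

The term $1/\Lambda$ is a limit of identifiability. A polygenic signal of that size can be absorbed into $F$ and $\Sigma_0$ without changing the distribution of the data.

Part (iii), in contrast, is a loss caused by summarizing. An analyst with the original data can use half of the study as a panel, which lowers the threshold to about $\sqrt{m/n}$. For example, take $n=m$, $N=m^{2/3}$, $\Lambda=m^{1/10}$ and $K=\lceil\log m\rceil$. Then $h^2$ can be estimated consistently from the original data, but not from the summary statistics and the panel.

## 6 Discussion

### 6.1 Summary

Strong dependence does not prevent heritability estimation, and without confounding a panel as large as the study preserves the optimal rate. Stratification can also be corrected from summary statistics. This requires a study and a panel much larger than $\sqrt m$, and structure that is strong enough to be detected in the panel.

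### 6.2 Implications for GWAS

The lower bounds involving $N$ compare $h^2=0$ with $h^2>0$, using markers that are independent given ancestry. They therefore also apply to testing for polygenicity, and knowing the local correlation structure does not remove them. With $m=10^6$, the scale $\sqrt m$ is a thousand subjects, which is comparable to common public panels. Enlarging the study cannot make up for a panel that is too small.

### 6.3 Extensions

Our results concern rates. The constants have not been optimized, and we have not studied finite-sample performance. A logarithmic window remains between Parts (ii) and (iii) of Theorem 4, and Part (iii) does not cover a fixed number of axes. We have assumed i.i.d. effects, markers standardized in the population, and a panel drawn from the study population. Relaxing these assumptions and constructing confidence intervals are natural next steps.

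## Appendix A Proofs

Three elementary facts are used repeatedly.

First, M(a) and Cauchy–Schwarz give, for linear $\xi$ and $B_1,B_2\succeq0$,
$$\mathrm E(\xi^2xx^T)\preceq\kappa\,\mathrm E(\xi^2)\,\Sigma,\qquad \mathrm E[(x^TB_1x)(x^TB_2x)]\le\kappa\,\mathrm{tr}(B_1\Sigma)\,\mathrm{tr}(B_2\Sigma). \tag{7}$$

Second, Pinsker's inequality bounds the total variation distance, for $|b|\le1$, by
$$\mathrm{TV}\{N(0,I-bb^T),N(0,I)\}\le C|b|^2. \tag{8}$$

Third, we use the *two-prior bound*. Suppose that two priors fix values of $h^2$ that differ by $\delta$, and that each gives probability at least $0.9$ to a class of models. If the two laws of the data are within $1/2$ in total variation, the minimax error over the class is at least $\delta/20$. Indeed, the two probabilities of an error of at least $\delta/2$ sum to at least $1/2$, and models outside the class account for at most $0.2$ of that sum.

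The *cost* of modifying an experiment means the total variation distance between the original and modified laws.

### A.1 Proof of Proposition 1

Condition (4) implies $\eta\|\tilde\Sigma\|\le1$. Indeed, an eigenvalue $\lambda\le L$ has $\eta\lambda\le1/T$, and an eigenvalue $\lambda>L$ has $2\kappa\lambda L\le TL^2$. For $0\le\eta\lambda\le1$, the definition of $\varphi$ gives
$$\begin{aligned}
&w(\lambda)/2\le\varphi(\lambda)\le w(\lambda)&&\text{if }T'=T,\\
&(1-\lambda/L)_+\le\varphi(\lambda)\le\min\{w(\lambda),e^{-\lambda/(2L)}\}&&\text{if }T'=T/2.
\end{aligned} \tag{9}$$
Put $\omega=8\kappa/(TL^2)$. Then $\omega V\le4$ by (4).

**Lemma 1.** *For fixed $b$, we have $\mathrm E(M_1b)=\Phi b$ and $\mathrm{Cov}(M_1b)\preceq\omega\,(b^T\tilde\Sigma W^2b)\,\tilde\Sigma W$.*

**Proof of Lemma 1.** Let $G=I-\eta\tilde\Sigma$ and $\zeta_t=(\tilde x_t\tilde x_t^T-\tilde\Sigma)r_{t-1}$. The $\zeta_t$ are martingale differences, and
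$$r_t=\sum_{i\le t}\pi_iG^{t-i}b-\eta\sum_{i\le t}G^{t-i}\zeta_i .$$
This gives the mean.

Let $q=\max_{t\le T}\mathrm E(r_t^T\tilde\Sigma r_t)$, which is finite by induction on $t$. By (7), $\mathrm E(\zeta_i\zeta_i^T)\preceq\kappa q\tilde\Sigma$. We also have $\sum_{i=0}^{T-1}G^{2i}\preceq\sum_{i=0}^{T-1}G^i\preceq TW$. Therefore
$$0\preceq\sum_{i\le t}\pi_iG^{t-i}\preceq2W,\qquad \mathrm{Cov}(r_t)\preceq\frac{\kappa q}{TL^2}\tilde\Sigma W .$$
These bounds and (4) give $q\le4b^T\tilde\Sigma W^2b+q/2$. Hence $q\le8b^T\tilde\Sigma W^2b$, and the covariance bound follows. ∎

**Lemma 2.** *Let $\xi$ be a fixed linear combination of $(x,e)$ with variance $v$, and let $\mu=\Phi P\,\mathrm E(x\xi)$. Let $g$ and $g'$ be averages of at least $\nu/10$ i.i.d. copies of $x\xi$, with $g,g',M_1,M_2$ independent. Then*
$$\mathrm E\big|g^TAg'-|\mu|^2\big|\le C\big\{(vL/\nu)^{1/2}|\mu|+v\sqrt V/\nu\big\}.$$

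**Proof of Lemma 2.** Let $\tilde\gamma=P\,\mathrm E(x\xi)$. Since $\tilde\gamma\tilde\gamma^T\preceq v\tilde\Sigma$, we can write $\tilde\gamma=\tilde\Sigma^{1/2}b$ with $|b|^2\le v$. Thus $\tilde\gamma^T\tilde\Sigma W^2\tilde\gamma\le L^2v$. By (7), $\mathrm{Cov}(Pg)\preceq(10\kappa v/\nu)\tilde\Sigma$.

By Lemma 1, $M_1Pg$ has mean $\mu$ and covariance at most
$$\frac{10\kappa v}\nu\Phi\tilde\Sigma\Phi+\omega\Big(L^2v+\frac{10\kappa v}\nu V\Big)\tilde\Sigma W\preceq\frac{Cv}\nu\tilde\Sigma W .$$
The same holds for $M_2Pg'$. If two independent vectors have mean $\mu$ and covariance at most $\alpha\tilde\Sigma W$, their inner product has mean $|\mu|^2$ and variance at most
$$2\alpha\,\mu^T\tilde\Sigma W\mu+\alpha^2V. \tag{10}$$
The lemma follows because $\tilde\Sigma W\preceq LI$. ∎

**Proof of Proposition 1.** Let $\hat N$ and $\hat D$ be the numerator and denominator of (3). Considering separately whether or not $|\hat D-D|\le D/2$, we obtain
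$$|\hat h^2-h^2|\le2\big(|\hat N-h^2D|+|\hat D-D|\big)/D. \tag{11}$$

*The denominator.* Let $\beta^*\sim N(0,I/m)$ be independent of everything else. Then $\hat D$ is the average over $\beta^*$ of $(S_3\beta^*)^TA(S_4\beta^*)$, and $D=\mathrm E|\Psi\beta^*|^2$. Apply Lemma 2 with $\xi=x^T\beta^*$ and average over $\beta^*$. This gives
$$\mathrm E|\hat D-D|\le C\{(LD/\nu)^{1/2}+\sqrt V/\nu\}.$$

*The off-diagonal part of the numerator.* Write
$$\hat N=U+\frac1{n(n-1)}\sum_iy_i^2\{x_i^TAx_i-\mathrm{tr}(AS_3)\},\qquad U=\frac1{n(n-1)}\sum_{i\ne j}y_iy_jx_i^TAx_j. \tag{12}$$
Split the study into groups of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and let $g,g'$ be the group averages of $x_iy_i$. Then $U$ is the average of $g^TAg'$ over all such splits.

Given $\beta$, Lemma 2 applies with $v=\mathrm E(y^2\mid\beta)$ and $\mu=\Psi\beta+\Phi P\gamma_e$. Put $B_e=|\Phi P\gamma_e|^2$. Since $\mathrm Ev\le2$ and $\mathrm E|\mu|^2\le D+B_e$,
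$$\mathrm E\big|U-|\mu|^2\big|\le C\{(LD/\nu)^{1/2}+L/\nu+B_e+\sqrt V/\nu\}.$$
The variance formula for quadratic forms gives $\mathrm{Var}(|\Psi\beta|^2)\le2\kappa_\beta\|\Psi^T\Psi\|_F^2/m^2$. The cross term in $|\mu|^2$ has mean absolute value at most $2\sqrt{B_e}\,\|\Psi\|/\sqrt m\le B_e+\|\Psi^T\Psi\|_F/m$. Hence
$$\mathrm E\big||\mu|^2-h^2D\big|\le C\{\sqrt{\kappa_\beta}\,\|\Psi^T\Psi\|_F/m+B_e\}.$$

*The diagonal part.* Let $x$ be independent of $A$, and put $\tilde x=Px$. Given $x$, the variable $x^TAx$ has mean $|\Phi\tilde x|^2$. Its conditional variance is bounded by (10), with $\mu=\Phi\tilde x$ and $\alpha=\omega\tilde x^T\tilde\Sigma W^2\tilde x$. By (7), the expectation of that bound is at most $2\kappa(\omega V)V+\kappa(\omega V)^2V\le CV$. By M(b), $\mathrm{Var}(|\Phi\tilde x|^2)\le\kappa V$. Thus
$$\mathrm E\{x^TAx-\mathrm{tr}(\Phi^2\tilde\Sigma)\}^2\le CV .$$
By convexity, the same bound holds with $\mathrm{tr}(AS_3)$ in place of $x^TAx$. We have $\mathrm E(y_i^4\mid\beta)\le\kappa v^2$. So Cauchy–Schwarz, applied given $\beta$, shows that the second term of $\hat N$ in (12) has mean absolute value at most $C\sqrt V/n$.

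Substituting these bounds into (11) gives (5) with the extra term $L/(\nu D)$. If that term is at most 1, its square root dominates it. Otherwise (5) is trivial, because the error is at most 1. ∎

### A.2 Proof of Theorem 1

Condition (4) holds by the choice of $L$. By (9), $V/4\le mD\le V$ and $\|\Psi^T\Psi\|_F\le L\sqrt V$. Moreover,
$$V=L^2\sum_j\min(1,\lambda_j/L)^2\ge L^2\,\mathcal I(\nu)/(20\kappa)^2 .$$
Since $m/\nu\le L$, each of the first three terms in (5) is at most $C\sqrt{\kappa_\beta}\,L/\sqrt V\le C\sqrt{\kappa_\beta/\mathcal I(\nu)}$.

Finally, $\varphi(\lambda)\le w(\lambda)\le2L/(\lambda+m/\nu)$. The fourth term is therefore at most $16L^2\Delta(\nu)/V\le C\Delta(\nu)/\mathcal I(\nu)$. ∎

### A.3 Proof of Theorem 2

Work in an eigenbasis of $\Sigma$. Let $\mathcal H=\{j:\lambda_j>m/n\}$ and $\tau=\sum_{j\notin\mathcal H}\lambda_j/m$. Take $x,\beta,e$ independent and Gaussian, with $(h^2,\mathrm{Var}\,e)$ equal to
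$$(\tfrac14,\ \tfrac12)\qquad\text{or}\qquad(\tfrac14+\delta,\ \tfrac12-\delta\tau),\qquad\text{where }\delta\le\tfrac14 .$$
Reveal $\beta_{\mathcal H}$ in addition to $(X,y)$. The Kullback–Leibler divergence between the two laws of $\beta_{\mathcal H}$ is at most $C\delta^2|\mathcal H|$.

Given $X$ and $\beta_{\mathcal H}$, the vector $y-X_{\mathcal H}\beta_{\mathcal H}$ is centered Gaussian with covariance $h^2Q+\mathrm{Var}(e)I$, where $Q=X_{\mathcal H^c}X_{\mathcal H^c}^T/m$. Both covariances are at least $I/4$, and they differ by $\delta(Q-\tau I)$. The conditional divergence is therefore at most $8\delta^2\|Q-\tau I\|_F^2$. Also,
$$\mathrm E\|Q-\tau I\|_F^2=n(n+1)\sum_{j\notin\mathcal H}\lambda_j^2/m^2 .$$
So the total divergence is at most $C\delta^2\mathcal I(n)$. Take $\delta=c\min\{1,\mathcal I(n)^{-1/2}\}$, and apply Pinsker's inequality and the two-prior bound. ∎

Corollary 1 follows from Theorem 2 and from Theorem 1 with $\nu=n$.

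### A.4 Proof of Theorem 3

**Proof of Part (i).** By the Paley–Zygmund inequality, at least $m/(4\kappa_0^3)$ eigenvalues of $\Sigma_0$ are at least $1/(2\kappa_0)$. Since $\Sigma\succeq\Sigma_0$ and $\nu\le m$, this gives $\mathcal I(\nu)\ge c\nu^2/m$. In this part, constants may depend on $\kappa_0$.

Let $b=F(F^TF)^{-1}\theta$. Then $|b|^2\le\kappa_0/m$ and $\gamma_e=\Sigma b-\Sigma_0b$. With $t=m/\nu$, we have $|(\Sigma+tI)^{-1}\Sigma b|\le|b|$ and
$$|(\Sigma+tI)^{-1}\Sigma_0b|^2\le t^{-1}b^T\Sigma_0(\Sigma+tI)^{-1}\Sigma_0b\le t^{-1}b^T\Sigma_0b .$$
Since $\|\Sigma_0\|\le\sqrt{\kappa_0m}$, it follows that $\Delta(\nu)\le C(1+\nu/\sqrt m)$. Theorem 1 now bounds the error by $C(\sqrt{\kappa_\beta m}/\nu+m/\nu^2)$. The last term can be dropped because the error is at most 1.

**Proof of Part (ii).**

*Step 1: the size of the study.* Take $f_j=1/2$ for all $j$, and $\theta=0$. For $n\ge4$, the direction of $f$ belongs to the set $\mathcal H$ of Section A.3. The coordinates of $x$ orthogonal to $f$ are Gaussian, which is all that proof needs. Since $\mathcal I(n)\le1+\min(n,m)^2/m$, we obtain the lower bound $c\min\{1,\sqrt m/\min(n,m)\}$. This bound holds for individual-level data, so it extends to $n<4$.

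It remains to prove the bound $c\min(1,\sqrt m/N)$ when $n\ge\sqrt m$. Enlarging the panel cannot increase the minimax error, so we may assume that $N\ge\sqrt m$.

*Step 2: the priors.* Let $\delta=c_1\sqrt m/N$, with $c_1$ small. Under both priors, draw the $f_j$ independently from the density $\pi(f)\propto(1-4f^2)_+^{12}$. Independently, draw $(\theta,\mathrm{Var}\,\varepsilon)$ uniformly from $[\frac14,\frac12]^2$. Let $\beta_j=\pm(h^2/m)^{1/2}$ with independent fair signs, where $h^2=0$ or $h^2=\delta$. Since $\mathrm Ef_j^2=1/108$, both priors give $\mathcal T$ probability tending to 1.

*Step 3: reduction to independent markers.* Let $\Gamma=\mathrm{diag}(1-f_j^2)^{1/2}$, and put
$$\theta'=\theta+f^T\beta,\qquad v=\mathrm{Var}\,\varepsilon+|\Gamma\beta|^2 .$$
Let $\mathbf a\in\{\pm1\}^n$ contain the ancestries in the study. Then $y=\theta'\mathbf a+\tilde y$, where $\tilde y\sim N(0,vI)$. Regressing each $z_i$ on $\tilde y_i$ gives
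$$X^Ty/n=\alpha_1f+\alpha_2\Gamma^2\beta+\alpha_3\Gamma\zeta,\qquad \alpha_1=\frac{\mathbf a^Ty}n,\quad\alpha_2=\frac{\tilde y^Ty}{nv},\quad\alpha_3=\frac{|y|}n .$$
Given $\beta$ and the parameters, $\zeta\sim N(0,I-\Gamma\beta\beta^T\Gamma/v)$ is independent of $(\mathbf a,\tilde y)$.

Replace $\zeta$ by a standard Gaussian vector, at cost $C\delta$ by (8). Then replace $(\theta',v)$ by a uniform point of $[\frac14,\frac12]^2$ that is independent of $(f,\beta)$. This costs at most $4\mathrm E|f^T\beta|+4\delta\le C\sqrt\delta$.

Now reveal $(\theta',v,\mathbf a,\tilde y,\zeta)$ and the ancestries in the panel. These variables determine $s^2$. They are independent of $(f,\beta)$ and have the same law under both priors. Since $n\ge\sqrt m$, with probability tending to 1 we have
$$\alpha_1\ge1/8,\qquad|\alpha_2|\le2,\qquad\alpha_3\max_j|\zeta_j|\le1/100 .$$

*Step 4: comparison.* Given the revealed variables, the markers are independent. For marker $j$ we observe its panel column and the number
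$$f_j+b(1-f_j^2)+t_j(1-f_j^2)^{1/2},\qquad b=\alpha_2\beta_j/\alpha_1,\quad t_j=\alpha_3\zeta_j/\alpha_1 .$$
Under the first prior, $b=0$. Under the second, $b$ has a fair random sign and a fixed magnitude, with $b^2\le256\delta/m$. By Lemma 3 below, the Hellinger distance for each marker is at most $CN\delta/m$. Squared Hellinger distances are subadditive over products. The total variation distance between the original laws is therefore at most
$$CN\delta/\sqrt m+C\sqrt\delta+o(1).$$
This is at most $1/2$ for small $c_1$ and large $m$, so the two-prior bound applies. ∎

**Lemma 3.** *Fix signs $a_1,\dots,a_N$, and let $|t|,|b|\le1/10$. Draw a scalar $f\sim\pi$ and independent variables $N(a_if,1-f^2)$, $i\le N$. Let $p_b$ be the joint density of these $N$ variables and of*
$$G_b(f)=f+b(1-f^2)+t(1-f^2)^{1/2}.$$
*Then $\big\|\sqrt{(p_b+p_{-b})/2}-\sqrt{p_0}\big\|_{L^2}\le CNb^2$.*

**Proof of Lemma 3.** On $[-\frac34,\frac34]$ we have $\frac12\le G_b'\le\frac32$. The inverse $f_b(g)$ therefore has bounded derivatives in $(b,g)$ up to order three. Let $q_f$ be the density of the $N$ Gaussian variables, and put
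$$\psi_b=p_b^{1/4}=\{\pi(f_b(g))\;\partial_gf_b(g)\;q_{f_b(g)}\}^{1/4}.$$
The function $\pi^{1/4}$ is twice continuously differentiable and vanishes outside $[-\frac12,\frac12]$. Hence $\psi_b$, extended by zero, is twice continuously differentiable in $b$.

Both $\partial_f\log q_f$ and $\partial_f^2\log q_f$ are sums of $N$ independent terms with bounded moments, and the first is centered. Since $g$ ranges over a bounded interval, the chain rule gives
$$\|\psi_b\|_{L^4}=1,\qquad\|\partial_b\psi_b\|_{L^4}\le C\sqrt N,\qquad\|\partial_b^2\psi_b\|_{L^4}\le CN .$$
By Hölder's inequality, $\|\partial_b^2(\psi_b^2)\|_{L^2}\le CN$.

For $r,s\ge0$, we have $0\le\sqrt{(r^4+s^4)/2}-(r^2+s^2)/2\le(r-s)^2/2$. The distance in the lemma is thus at most
$$\tfrac12\|\psi_b-\psi_{-b}\|_{L^4}^2+\big\|\tfrac12(\psi_b^2+\psi_{-b}^2)-\psi_0^2\big\|_{L^2}.$$
By Taylor's formula, both terms are at most $CNb^2$. ∎

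### A.5 Proof of Theorem 4(i)

Since $\mathcal T\subset\mathcal P(\Lambda,K)$, Theorem 3(ii) gives the term $\sqrt m/\nu$. That term is at least $m^{-1/2}$. It remains to prove $\mathcal R\ge c/\Lambda$ when $\Lambda\le\sqrt m$.

Let $o=m^{-1/2}(1,\dots,1)^T$ and $\rho=1-2\Lambda/m\ge3/4$. Consider the model with Gaussian $a,z,\varepsilon$ and
$$F=\sqrt{2\Lambda}\,o,\qquad\Sigma_0=\rho I,\qquad\theta=\tfrac12,\qquad\mathrm{Var}\,e=\tfrac12 .$$
Let $\beta_j=\pm\sqrt{\delta/m}$ with fair signs, where $\delta=c_1/\Lambda$. This model lies in $\mathcal P(\Lambda,K)$ and has $h^2=\delta$. We show that, for every value of $\beta$, the conditional law of $(x,y)$ is itself a model in $\mathcal P(\Lambda,K)$ with $h^2=0$. The two-prior bound then applies with identical laws.

Write $\gamma=\Sigma\beta+F/2=\gamma_1o+\gamma_\perp$, with $\gamma_\perp\perp o$. We have $|\beta|^2=\delta$ and $\|\Sigma\|\le3\Lambda$. So, for small $c_1$,
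$$0.4\Lambda\le\gamma_1^2\le0.6\Lambda,\qquad|\gamma_\perp|^2\le\delta,\qquad0.4\le\mathrm{Var}(y\mid\beta)\le0.6 .$$
Define
$$\theta'=\{\gamma^T(\Sigma-I/2)^{-1}\gamma\}^{1/2},\qquad F'=\gamma/\theta',\qquad\Sigma_0'=\Sigma-F'F'^T .$$
By Cauchy–Schwarz, $\Sigma_0'\succeq I/2$. Let $\mu=2\Lambda+\rho-\frac12\in[2\Lambda,3\Lambda]$. For small $c_1$,
$$\theta'^2\le\gamma_1^2/\mu+4\delta\le0.4,\qquad|F'|^2\ge\mu-4\delta\mu^2/\gamma_1^2\ge\mu-1\ge\Lambda .$$
A plane containing $o$ and $\gamma$ is invariant under $\Sigma_0'$. The trace of $\Sigma_0'$ on that plane is $2\rho+2\Lambda-|F'|^2\le5/2$, and $\Sigma_0'=\rho I$ on its complement. Thus $I/2\preceq\Sigma_0'\preceq3I$. The conditional law of $(x,y)$ is therefore the Gaussian model (6) with parameters $(F',\theta',\Sigma_0')$ and no genetic effects. ∎

### A.6 Proof of Theorem 4(ii)

We may assume that $\nu\ge\sqrt m$, since otherwise the bound is trivial. By discarding subjects, we may also assume that $N\le m$. Use the estimator (3) with
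$$P=(I+S_0/\sqrt m)^{-1/2},\qquad T'=T/2,\qquad L=\min\{20\kappa m/\nu,\ 8\kappa^2(\sqrt{m/N}+K)\}.$$
Then $2\kappa\le L\le Cm^{1/4}$. Put $\tilde F=PF$, so that $\tilde\Sigma=P\Sigma_0P+\tilde F\tilde F^T$. All but $k$ eigenvalues of $\tilde\Sigma$ are at most $\kappa$. Since the error is at most 1, we may ignore events of probability $O(\sqrt m/N)$.

*Step 1: condition (4) holds.* This is automatic if $L=20\kappa m/\nu$, so suppose that $L$ takes its other value. We have
$$\mathrm{tr}(\tilde\Sigma^2W)\le\kappa^2m+L(\kappa K+\|\tilde F\|_F^2).$$
Hence (4) holds whenever $\|\tilde F\|_F^2\le TL/(6\kappa)$.

For a column $f$ of $F$,
$$|Pf|^2=\min_b\{|f-S_0b|^2+\sqrt m\,b^TS_0b\}.$$
Take $b=(\Sigma+\sqrt mI)^{-1}f$. By (7), $\mathrm E|(S_0-\Sigma)b|^2\le\kappa m\,b^T\Sigma b/T$. Since $ff^T\preceq\Sigma$ and $T\ge\sqrt m/10$,
$$\mathrm E|Pf|^2\le(\sqrt m+\kappa m/T)\,f^T(\Sigma+\sqrt mI)^{-1}f\le C\sqrt m .$$
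By Markov's inequality, (4) fails with probability at most $CK\sqrt m/(TL)\le C\sqrt m/N$.

*Step 2: the axes remain strong.* Let $B=F(F^TF)^{-1}$. Then $\|B\|^2\le1/\Lambda$ and $\|B^T\Sigma B\|\le1+\kappa$. By (7),
$$\mathrm E\|B^T(S_0-\Sigma)B\|_F^2\le CK^2/T\le C\sqrt m/N .$$
So we may assume that $\|B^TS_0B\|\le2+\kappa$. For any unit vector $\vartheta\in\mathbb R^k$,
$$1=\{(PF\vartheta)^TP^{-1}B\vartheta\}^2\le|\tilde F\vartheta|^2\Big(\frac1\Lambda+\frac{2+\kappa}{\sqrt m}\Big).$$
Write $1/\tilde\Lambda$ for the last factor. Then $\tilde F^T\tilde F\succeq\tilde\Lambda I$, so the $k$ largest eigenvalues of $\tilde\Sigma$ lie in $[\tilde\Lambda,m]$. The hypothesis on $\Lambda$ and the bound $L\le Cm^{1/4}$ give $\tilde\Lambda\ge2L\log m$ for large $m$.

*Step 3: the filter removes the axes.* Let $\Pi$ project onto the remaining $m-k$ eigenvectors of $\tilde\Sigma$. The identity
$$\tilde F=(\tilde\Sigma-P\Sigma_0P)\tilde F(\tilde F^T\tilde F)^{-1}$$
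gives $\|\Pi\tilde F\|^2\le4\kappa^2/\tilde\Lambda$. Since $\tilde F\tilde F^T\preceq\tilde\Sigma$, (9) gives $\|\Phi(I-\Pi)\tilde F\|^2\le me^{-\tilde\Lambda/L}\le1/m$. Hence
$$\|\Phi\tilde F\|^2\le C(1/\Lambda+1/\sqrt m). \tag{13}$$

*Step 4: the filter keeps the signal.* By (9) and $L\ge2\kappa$, we have $\Phi^2\succeq\Pi/4$. The matrix $P$ is the identity on a subspace of dimension at least $m-T$, and $T\le m/5$. Since $\Sigma\succeq I/\kappa$,
$$mD\ge\kappa^{-2}\,\mathrm{tr}(\Phi^2P^2)\ge(m-K-T)/(4\kappa^2)\ge cm .$$
Also, $V\le\kappa^2m+KL^2\le Cm$ and $L\le20\kappa m/\nu$. The first two terms of (5) are therefore at most $C\sqrt m/\nu$.

Finally, $\Psi=\Phi P\Sigma_0+\Phi\tilde FF^T$ and $\|F\|_F^2\le m$. Thus
$$\|\Psi^T\Psi\|_F\le2\kappa^2\sqrt m+2m\|\Phi\tilde F\|^2,\qquad|\Phi P\gamma_e|^2\le\|\Phi\tilde F\|^2 .$$
Proposition 1 and (13) complete the proof. ∎

### A.7 Proof of Theorem 4(iii)

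By Part (i), we may assume that $n,N\ge\sqrt m$. The hypothesis implies that $N\le m$. All limits below are as $m\to\infty$, uniformly in $n$, $N$ and $\Lambda$. Set
$$k=\lfloor\log m\rfloor,\qquad\Lambda_i=2\Lambda i^2\quad(1\le i\le k),\qquad\tau=\sum_i\Lambda_i .$$
Then
$$k\tau\sqrt{N/m}\le2/\log m. \tag{14}$$

*Step 1: the priors.* The Lagrange weights $\ell_i=\prod_{l\ne i}\Lambda_l/(\Lambda_l-\Lambda_i)$ satisfy
$$\sum_i\ell_i\Lambda_i^j=1\{j=0\}\quad(0\le j<k),\qquad|\ell_i|=\frac{2(k!)^2}{(k-i)!\,(k+i)!}\le2 .$$
Let $\delta$ be a small absolute constant, and let $h^2=0$ or $h^2=\delta$. Draw $\vartheta_1,\dots,\vartheta_k$ independently and uniformly from $[2,3]$, and set
$$\theta_i=\big(\delta\vartheta_i/i^2-h^2\ell_i/\Lambda_i\big)^{1/2}.$$
Then $\delta\le i^2\theta_i^2\le4\delta$, so $|\theta|^2\le7\delta$. For fixed $\vartheta$, the quantities
$$h^2+\sum_i\theta_i^2\Lambda_i\qquad\text{and}\qquad\sum_i\theta_i^2\Lambda_i^j\quad(2\le j\le k) \tag{15}$$
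are the same for both values of $h^2$.

Under both priors, $F$ has i.i.d. rows $F_j\sim N(0,Q)$, where $Q=\mathrm{diag}(\Lambda_i)/m$, and $\mathrm{Var}\,\varepsilon$ is uniform on $[\frac14,\frac12]$. Take
$$x=Fa+\Gamma z,\qquad\Gamma=\mathrm{diag}(1-|F_j|^2)^{1/2},\qquad\beta\sim N(0,h^2I/m),$$
where $a$ and $z$ are standard Gaussian and $\varepsilon$ is Gaussian. All these draws are independent.

The event $\max_j|F_j|^2>1/2$ has probability at most $12\tau^2/m\to0$. On that event the model may be defined arbitrarily, at cost $o(1)$. Since $k^2/m\to0$, we have $F^TF\succeq\Lambda I$ with probability tending to 1. So both priors concentrate on $\mathcal P(\Lambda,K)$.

*Step 2: reduction to an infinite study.* Let $b=(\theta+F^T\beta,\ \Gamma\beta)\in\mathbb R^{k+m}$ and $v=\mathrm{Var}\,\varepsilon+|b|^2$. Given $\beta$ and the parameters, $y\sim N(0,vI)$. Regressing $(a_i,z_i)$ on $y_i$ gives
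$$\frac{vX^Ty}{|y|^2}=F(\theta+F^T\beta+\rho\zeta_1)+\Gamma^2\beta+\rho\Gamma\zeta_2,\qquad\rho=\frac v{|y|},$$
where $(\zeta_1,\zeta_2)\sim N(0,I-bb^T/v)$ is independent of $y$. The panel is $X_R=HF^T+Z\Gamma$, where $H$ and $Z$ are standard Gaussian matrices of sizes $N\times k$ and $N\times m$. We make three modifications in turn.

1. Make $(\zeta_1,\zeta_2)$ standard Gaussian. Then make $v$ uniform on $[\frac14,\frac12]$ and independent of $(F,\beta,\theta)$. By (8), the cost is at most $C\,\mathrm E|b|^2\le C\delta+o(1)$.

2. Delete the shift $F^T\beta+\rho\zeta_1$, which is now independent of $\theta$. The density of $\theta_i$ is monotone on an interval and bounded by $Ci/\sqrt\delta$. A shift by $t$ therefore costs at most $Ci|t|/\sqrt\delta$. The total cost is at most $Ck^2\delta^{-1/2}(\sqrt{\tau/m}+n^{-1/2})\to0$.

3. Replace $\Gamma$ by $I$ in $\Gamma^2\beta$, $\Gamma\zeta_2$ and $Z\Gamma$. Given $F$, this changes the variances of independent Gaussian variables by factors $1+O(|F_j|^2)$. The expected Kullback–Leibler divergence is at most $C(N+2)\sum_j\mathrm E|F_j|^4\le CN\tau^2/m\to0$.

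After these modifications, the data are generated from the pair
$$(F\theta+\beta,\ HF^T+Z) \tag{16}$$
by a randomization that is the same under both priors. By Lemma 4 below, the two laws of (16) are within $o(1)$ of each other. The original laws are therefore within $C\delta+o(1)\le1/2$, and the two-prior bound gives $\mathcal R\ge\delta/20$. ∎

**Lemma 4.** *Given $\vartheta$, the total variation distance between the laws of (16) for $h^2=0$ and $h^2=\delta$ tends to zero, uniformly in $\vartheta$.*

**Proof of Lemma 4.** The first component of (16) carries information about $F$. Through the panel, this gives information about $H$, which gives more information about $F$, and so on. We extract these pieces one at a time. They shrink geometrically, and the law of the first $k$ or so depends only on (15).

*Step 1: the recursion.* Let $J$ be the largest even integer less than $k$. Put $d_r=m$ for even $r$ and $d_r=N$ for odd $r$. Start from $U_{-1}=H$, $Q_{-1}=I$, and
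$$v_0=\theta^TQ\theta+\frac{h^2}m,\qquad p_0=\frac{F\theta+\beta}{\sqrt{v_0}},\qquad w_0=\frac{Q\theta}{\sqrt{v_0}},$$
$$U_0=F-p_0w_0^T,\qquad Q_0=Q-w_0w_0^T .$$
For $r=1,\dots,J$, let $t_r=(4Jd_{r-1})^{-1/2}$ and draw a fresh vector $g_r\sim N(0,I_{d_r})$. Define
$$v_r=w_{r-1}^TQ_{r-2}w_{r-1}+t_r^2,\qquad p_r=\frac{U_{r-2}w_{r-1}+t_rg_r}{\sqrt{v_r}},\qquad w_r=\frac{Q_{r-2}w_{r-1}}{\sqrt{v_r}},$$
$$U_r=U_{r-2}-p_rw_r^T,\qquad Q_r=Q_{r-2}-w_rw_r^T .$$
The quantities $v_r$, $w_r$ and $Q_r$ are deterministic. Each step is a Gaussian regression of $U_{r-2}$ on $p_r$. By induction, $p_0,\dots,p_r,U_{r-1},U_r$ are independent, each $p_i$ is standard Gaussian, and $U_r$ has i.i.d. $N(0,Q_r)$ rows. In particular, $0\preceq Q_r\preceq I$ for odd $r$, and $0\preceq Q_r\preceq Q$ for even $r$.

For vectors in $\mathbb R^N$ and $\mathbb R^m$, taken in either order, let $\otimes$ denote their $N\times m$ outer product. Successive substitution gives
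$$HF^T=\sum_{r=0}^Jp_r\otimes(U_{r-1}w_r)+U_{J-1}U_J^T .$$
Since $U_{r-2}w_{r-1}=\sqrt{v_r}\,p_r-t_rg_r$, this becomes
$$HF^T+\sum_{r=1}^Jt_r\,p_{r-1}\otimes g_r=\sum_{r=1}^J\sqrt{v_r}\,p_{r-1}\otimes p_r+p_J\otimes(U_{J-1}w_J)+U_{J-1}U_J^T. \tag{17}$$

*Step 2: splitting the noise.* Suppose that $|p_{r-1}|^2\le2d_{r-1}$. Given $p_{r-1}$, the matrix $t_r\,p_{r-1}\otimes g_r$ is then Gaussian with covariance operator at most $I/(2J)$. Using $p_{r-1}$ and fresh randomness, draw a centered Gaussian matrix $Y_r$ with the complementary covariance. Then
$$Z_r=t_r\,p_{r-1}\otimes g_r+Y_r$$
has i.i.d. $N(0,1/(2J))$ entries, conditionally on $(H,F,\beta)$ and all earlier steps. If $|p_{r-1}|^2>2d_{r-1}$, set $Y_r=0$ and draw $Z_r$ afresh from that same law.

Let $Z_0$ be an independent standard Gaussian matrix. Then $Z_0/\sqrt2+\sum_{r=1}^JZ_r$ is standard Gaussian and independent of $(H,F,\beta)$, so we may take it as $Z$. By Chebyshev's inequality, all $J$ norm conditions hold with probability at least $1-2J/N\to1$. On that event, (17) gives
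$$HF^T+Z=\sum_{r=1}^J\big(\sqrt{v_r}\,p_{r-1}\otimes p_r+Y_r\big)+\frac{Z_0}{\sqrt2}+p_J\otimes(U_{J-1}w_J)+U_{J-1}U_J^T. \tag{18}$$

*Step 3: deleting the last two terms.* We have $|w_r|\le\|Q_{r-2}\|\,|w_{r-1}|/t_r$ and $\|Q\|\le\tau/m$. By (14),
$$|w_{r+2}|\le4J\tau\sqrt{N/m}\,|w_r|\le(8/\log m)\,|w_r| .$$
Since $|w_0|\le1$ and $J\ge\log m-3$, it follows that $|w_J|\le m^{-2}$ for large $m$. The expected Frobenius norm of $p_J\otimes(U_{J-1}w_J)$ is then at most $1/m$. Because of the independent Gaussian term $Z_0/\sqrt2$, deleting it from (18) costs $o(1)$.

The last term of (18) is independent of $p_0$ and of all the terms that remain. By a singular value decomposition, it has the law of $\sum_{i\le k}\sigma_i\xi_i\xi_i'^T$. Here $\xi_i\in\mathbb R^N$ and $\xi_i'\in\mathbb R^m$ are independent standard Gaussian vectors, and $\sum_i\sigma_i^2=\mathrm{tr}(Q_{J-1}Q_J)\le\tau/m$.

Consider one summand, and condition on $\varrho=\sqrt2\,\sigma_i|\xi_i||\xi_i'|$. The likelihood ratio of $Z_0/\sqrt2+\sigma_i\xi_i\xi_i'^T$ against $Z_0/\sqrt2$ has second moment $\mathrm E\exp(\varrho^2O_NO_m)$. In this formula $O_N$ and $O_m$ are independent, and $O_d$ is the inner product of two independent uniform unit vectors in $\mathbb R^d$. The variable $O_d$ is symmetric, and its even moments are at most those of $N(0,1/d)$. So the second moment is at most $\{1-\varrho^4/(mN)\}^{-1/2}$ when $\varrho^4<mN$.

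The conditional total variation distance is therefore at most $C\varrho^2/\sqrt{mN}$, for every value of $\varrho$. Averaging over $\varrho$ gives the bound $C\sigma_i^2\sqrt{mN}$. Deleting the summands one at a time thus costs at most $C\tau\sqrt{N/m}\to0$.

*Step 4: the remaining law.* Up to $o(1)$ in total variation, (16) now has the law of
$$\Big(\sqrt{v_0}\,p_0,\ \ \sum_{r=1}^J(\sqrt{v_r}\,p_{r-1}\otimes p_r+Y_r)+Z_0/\sqrt2\Big).$$
This law depends on $(\theta,h^2)$ only through $v_0,\dots,v_J$. By (15), the two hypotheses share $v_0$ and the numbers
$$\mu_j=w_0^TQ^jw_0=\theta^TQ^{j+2}\theta/v_0,\qquad0\le j\le k-2 .$$
The matrix $Q_{r-2}$ equals $Q$ for even $r$, and $I$ for odd $r$, minus a sum of earlier terms $w_iw_i^T$. Induction on $r$ therefore shows that $w_r=q_r(Q)w_0$ for a polynomial $q_r$ of degree at most $\lfloor r/2\rfloor$. The same induction shows that $v_r$ and the coefficients of $q_r$ are functions of $\mu_0,\dots,\mu_{r-1}$. Since $J-1\le k-2$, the numbers $v_0,\dots,v_J$ agree under the two hypotheses. ∎
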